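\documentclass{elsart}
\usepackage{amssymb,amsfonts,amsmath}

\begin{document}
\begin{frontmatter}

\title{The thermodynamic limit of generalized entropy maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the thermodynamic limit of entropy maximization for every additive entropy and every monotone additive average of the energy. For systems with bounded energy per particle and a concave microcanonical entropy, the limit exists and is a single integral whose kernel does not depend on the system. This gives a necessary and sufficient condition for agreement with Boltzmann-Gibbs thermodynamics. When information gain and energy are averaged in the same way, agreement at inverse temperature $\beta$ holds exactly if all R\'enyi orders contained in the entropy lie between $1$ and $\beta$. We also find the typical energy under the R\'enyi stationary distribution. For $q<1$ it drops discontinuously to the ground state energy, whereas the previously discarded range $q>1$ is exact at low temperatures. The three choices of constraints for the Tsallis entropy are treated as well.
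\end{abstract}

\end{frontmatter}

\section{Introduction}

Nonlinear averages occur in many parts of science, among them the measurement of information \cite{Renyi}, source coding \cite{Campbell}, nonequilibrium work relations \cite{Jarzynski} and decisions under risk \cite{MAS}. In statistical mechanics they accompany the generalized entropies. The R\'enyi entropy is an exponential average of the information gain, while the Boltzmann-Gibbs (BG) and Tsallis \cite{Tsallis} entropies rest on the linear average. One therefore has to decide which average of the energy goes with a given entropy.

Ba\u{g}c\i\ and Tirnakli \cite{BT} answered with a generalized entropy maximization procedure (GEMP), in which one average is used throughout. For the R\'enyi entropy of order $q<1$ they found a stationary distribution with an exponential tail, and they argued that $q>1$ has no thermostatistical use. The same variational problem had been posed by Naudts and Czachor \cite{NC}, who also noticed a special temperature in it. Morales, Korbel and Rosas \cite{MKR} built a thermodynamics on this special value of the multiplier, where the stationary distribution is of Boltzmann form (see \cite{Korbel} for a recent review).

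These works describe stationary points at a fixed system size. The R\'enyi maximizer is generally correlated even for noninteracting particles, so additivity does not tell us what happens in a large system. The existence of the thermodynamic limit was explicitly left open in Sec.~5.2 of \cite{NC}, and we know of no later solution. More is known for a single order with a \textit{linear} constraint \cite{PB,Giudice,BL}. The closest result is that of Bunte and Lapidoth \cite{BL}: under a linear single-site constraint, the maximal R\'enyi rate is the maximal Shannon rate if $q>1$, and is unaffected by the constraint if $q<1$. The uniqueness argument for the BG entropy in \cite{OB} is also confined to linear constraints.

Here we prove that the limit exists and compute it, for all additive entropies and all monotone additive averages at once. The main results are the formula (\ref{main}), the criterion (\ref{adm}) with its GEMP form (\ref{between}), and the three regimes of the R\'enyi stationary distribution.

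Section 2 recalls the averages and entropies. The limit is derived in Section 3 and compared with BG thermodynamics in Section 4. Sections 5 and 6 deal with the R\'enyi and Tsallis entropies, and Section 7 concludes.

\section{Generalized averaging procedures and additive entropies}

For a probability vector $p$ and a quantity $X$ with values $X_i$, the exponential average and the R\'enyi entropy are
\begin{equation}
K_\gamma(X)=\frac1\gamma\ln\sum_i p_ie^{\gamma X_i},\qquad
H_q(p)=K_{1-q}\Big(\ln\frac1p\Big)=\frac{\ln\sum_ip_i^q}{1-q},
\end{equation}
with sums over the support of $p$. By continuity, $K_0$ is the linear average, $K_{+\infty}$ and $K_{-\infty}$ are the maximum and minimum on the support, $H_1$ is the BG entropy and $H_\infty=-\ln\max_ip_i$. For probability measures $\mu$ on $[-\infty,\infty]$ and $\nu$ on $[0,\infty]$, put
\begin{equation}\label{mix}
\langle X\rangle_\mu=\int K_\gamma(X)\,d\mu(\gamma),\qquad
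S_\nu(p)=\int H_q(p)\,d\nu(q).
\end{equation}

Two known theorems explain the scope of Eq.~(\ref{mix}). A functional of the law of a bounded variable has the form $\langle\cdot\rangle_\mu$ if and only if it reproduces constants, is monotone under first-order stochastic dominance and is additive for independent sums (Theorem 1 of \cite{MAS}). A functional of finite probability vectors has the form $S_\nu$ if and only if it is unchanged by relabeling and by adding zero entries, does not decrease under doubly stochastic maps, is additive on products and equals $\ln2$ on a fair coin (\cite{Blackwell}, stated as Proposition II.4 in \cite{RHT}). This is what we mean by a monotone additive average and by an additive entropy.

We maximize, over normalized $p$, the functional
\begin{equation}\label{Phi}
\Phi(p)=S_\nu(p)-\beta\langle\varepsilon\rangle_\mu,\qquad\beta\ge0,
\end{equation}
where $\varepsilon_i$ are the energies and the pair $(\nu,\mu)$ is arbitrary. GEMP is the case in which $\ln(1/p)$ and the dimensionless energy $\beta_0\varepsilon$ are averaged in the same way, that is,
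\begin{equation}\label{gemp}
\mu\ \text{is the image of}\ \nu\ \text{under}\ q\mapsto\gamma=(1-q)\beta_0 .
\end{equation}
The constant $\beta_0>0$ sets the energy unit, as in \cite{NC}. In \cite{BT} and in our abstract, $\beta_0=1$.

Below we write $[a]_+=\max\{0,a\}$ and $\kappa_q=q/|1-q|$, with $\kappa_\infty=1$ and $1/\infty=0$.

\section{GEMP and the thermodynamic limit}

Consider systems of size $N$ with finitely many states, whose energies satisfy $\min_i\varepsilon_i=0$ and $\varepsilon_i\le CN$. Let $\Omega_N(x)$ be the number of states with $\varepsilon_i\le Nx$. We assume that
\begin{equation}\label{hyp}
s(x)=\lim_{N\to\infty}\frac1N\ln\Omega_N(x)
\end{equation}
exists for $x>0$, and is finite, concave and not constant. For $N$ copies of a finite system with at least two distinct levels this follows from Cram\'er's theorem, and it is the usual situation for short-range interactions \cite{Ruelle}. Put $s(0)=s(0+)$, and let $\bar x$ be the first point at which $s$ is maximal. On $[0,\bar x]$ the function $s$ is strictly increasing and absolutely continuous.

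A window $x-\delta<\varepsilon_i/N\le x$ with $0<x\le\bar x$ thus contains $e^{Ns(x)+o(N)}$ states. Splitting sums into such windows gives the Laplace rule
\begin{equation}\label{laplace}
\frac1N\ln\sum_ie^{Ng(\varepsilon_i/N)}\to\max_{0\le x\le C}\,[s(x)+g(x)]
\end{equation}
for continuous $g$ that are nonincreasing beyond $\bar x$. If the maximizer is unique, the normalized weights concentrate there. If the sum is restricted to $\varepsilon_i\le Nm_N$ with $m_N\to m>0$, the maximum is restricted to $x\le m$. In particular, the BG free entropy is
\begin{equation}\label{psi}
\psi(\beta)=\lim_{N\to\infty}\frac1N\ln\sum_ie^{-\beta\varepsilon_i}
=s(0)+\int_0^{\bar x}[s'(x)-\beta]_+\,dx .
\end{equation}
We want the limits of the generalized quantities
\begin{equation}
\varphi_N(\beta)=\frac1N\sup_p\Phi(p),\qquad
\sigma_N(u)=\frac1N\sup\{S_\nu(p):\langle\varepsilon\rangle_\mu\le Nu\},
\end{equation}
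where $u>0$. We first reduce the problem to a geometric one, and then solve the latter by matching bounds.

Call a \textit{profile} a finite family $P$ of points $(x_j,I_j)\in[0,\bar x]\times[0,\infty)$ with a marked point $(x_0,0)$. It describes a distribution that gives a weight of order $e^{-NI_j}$ to the energy $Nx_j$. Define $h_1=s(x_0)$, $k_0=x_0$ and
\begin{equation}\label{hk}
\begin{aligned}
h_q&=\max_j\,[s(x_j)-\kappa_qI_j]&&(q<1),&\quad
k_\gamma&=\max_j\,[x_j-I_j/\gamma]&&(\gamma>0),\\
h_q&=\min_j\,[s(x_j)+\kappa_qI_j]&&(q>1),&\quad
k_\gamma&=\min_j\,[x_j+I_j/|\gamma|]&&(\gamma<0).
\end{aligned}
\end{equation}
Set $h(P)=\int h_q\,d\nu$ and $k(P)=\int k_\gamma\,d\mu$. Since $h_q$, $k_\gamma$, $H_q/N$ and $K_\gamma(\varepsilon)/N$ are uniformly bounded, pointwise limits may always be taken under these integrals.

To see the origin of Eq.~(\ref{hk}), let $\tilde p$ be uniform on each of finitely many disjoint blocks. Block $j$ has weight $w_j>0$, energy $Nx_j$ and size $\Omega_j=e^{Ns(x_j)+o(N)}$, and we suppose that $-N^{-1}\ln w_j\to I_j$. The sums $\sum_jw_j^q\Omega_j^{1-q}$ and $\sum_jw_je^{\gamma Nx_j}$ are governed by their largest terms. Hence
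\begin{equation}\label{block}
H_q(\tilde p)/N\to h_q\quad(q\ne1),\qquad K_\gamma/N\to k_\gamma\quad(\gamma\neq0),
\end{equation}
the cases $q=\infty$ and $\gamma=\pm\infty$ being immediate from the definitions. In the two remaining cases, $H_1(\tilde p)/N=\sum_jw_js(x_j)+o(1)$ and $K_0/N=\sum_jw_jx_j$.

Every profile can be realized. Take $w_j=N^{-1}e^{-NI_j}$ for the unmarked points, and give the remaining weight, which tends to one, to the marked point. Fix $\eta>0$, draw a label $j$ with probability $w_j$, and then draw a state uniformly among those with $\varepsilon_i\le N(x_j+\eta)$. (Mixtures of this kind are used for linear constraints in \cite{BL}.) The joint law of label and state is a block distribution $\tilde p$. Let $p$ be the law of the state. Replacing the label by an independent uniform label is a doubly stochastic map, so $H_q(\tilde p)\le H_q(p)+\ln|P|$. Therefore
\begin{equation}\label{real}
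\liminf_{N\to\infty} S_\nu(p)/N\ge h(P),\qquad
\limsup_{N\to\infty}\,\langle\varepsilon\rangle_\mu/N\le k(P)+\eta .
\end{equation}

Conversely, take distributions $p$ and a subsequence along which $\Phi(p)/N$ tends to $\limsup\varphi_N$. Let $\delta=\bar x/n$ and $x_j=j\delta$ for $j=1,\dots,n$. Divide the states into the windows $x_j-\delta\le\varepsilon_i/N<x_j$, extending the last window to all higher energies. Window $j$ has some weight $w_j$ and at most $\Omega_j=e^{Ns(x_j)+o(N)}$ states. Spreading $w_j$ uniformly over $\Omega_j$ points does not decrease any $H_q$. Replacing the energies in the window by $Nx_j$ raises $K_\gamma$ by at most $N\delta$.

Along a further subsequence, the set of windows with $w_j>0$ is fixed, and for these $w_j\to\bar w_j$ and $-N^{-1}\ln w_j\to I_j\in[0,\infty]$. Eq.~(\ref{block}) applies, with $0\cdot\infty=0$. The terms $q=1$ and $\gamma=0$ contribute
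\[
\sum_j\bar w_j\big[\nu(\{1\})s(x_j)-\beta\mu(\{0\})x_j\big].
\]
This is at most the bracket for some $j$ with $\bar w_j>0$. That point has $I_j=0$, and we mark it. Finally, infinite $I_j$ may be replaced by a finite number tending to infinity, since Eq.~(\ref{hk}) then converges for every $q$ and $\gamma$. Thus $\limsup\varphi_N\le\sup_P[h-\beta k]+\beta\delta$. Letting $\delta\to0$ here and $\eta\to0$ in Eq.~(\ref{real}), we obtain
\begin{equation}\label{red}
\varphi(\beta):=\lim_{N\to\infty}\varphi_N(\beta)=\sup_P\,[h(P)-\beta k(P)].
\end{equation}

To evaluate this supremum, define for $b,t\ge0$
\begin{equation}\label{AM}
\begin{aligned}
A_\pm(b,t)&=\int_{\pm(1-q)>0}[\,b-\kappa_qt\,]_+\,d\nu(q),\\
M_\pm(t)&=\int_{\pm\gamma>0}[\,1-t/|\gamma|\,]_+\,d\mu(\gamma),
\end{aligned}
\end{equation}
and
\begin{equation}\label{L}
\begin{aligned}
D_+(b)&=\sup_{t\ge0}\,[A_+(b,t)-\beta M_+(t)]_+,\\
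D_-(b)&=\sup_{t\ge0}\,[\beta M_-(t)-A_-(b,t)]_+,\\
L_\beta(b)&=\max\{D_+(b),\ b-\beta+D_-(b)\}.
\end{aligned}
\end{equation}
As functions of $b$, the $A_\pm$ are nondecreasing and $1$-Lipschitz. The same is then true of $D_+(b)$, of $b+D_-(b)$ and of $L_\beta(b)$. Also $[b-\beta]_+\le L_\beta(b)\le b$.

For the upper bound, fix a profile. Only its points with $x_j\ge x_0$ matter for $q<1$ and for $\gamma>0$. Let $J(x)$, on an interval $[x_0,x_R]$, be their lower convex hull. It is piecewise linear with vertices in $P$, it vanishes at $x_0$, and its slope $t(x)\ge0$ is nondecreasing. The maximum of $x-J(x)/\gamma$ is attained at a vertex, and $h_q\le\max_x[s(x)-\kappa_qJ(x)]$. Hence
\begin{equation}\label{right}
k_\gamma=x_0+\int_{x_0}^{x_R}[1-t/\gamma]_+\,dx,\qquad
h_q\le s(x_0)+\int_{x_0}^{x_R}[s'-\kappa_qt]_+\,dx .
\end{equation}

Only the points with $x_j\le x_0$ matter for $q>1$ and for $\gamma<0$. For these we take the lower convex hull $J$ \textit{in the variable} $y=s(x)$, which corresponds to an interval $[x_L,x_0]$. Its slope is $-r$, with $r\ge0$ nonincreasing. The minimum of $y+\kappa_qJ$ is attained at a vertex, so $h_q=s(x_0)-\int[1-\kappa_qr]_+\,dy$. Moreover $k_\gamma\ge\min_x[x+J/|\gamma|]$. In terms of $t=rs'=-dJ/dx$, this gives
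\begin{equation}\label{left}
h_q=s(x_0)-\int_{x_L}^{x_0}[s'-\kappa_qt]_+\,dx,\qquad
k_\gamma\ge x_0-\int_{x_L}^{x_0}[1-t/|\gamma|]_+\,dx .
\end{equation}
Integrating Eqs.~(\ref{right}) and (\ref{left}) over $\nu$ and $\mu$, and using $D_\pm\ge0$, we find
\begin{equation}\label{upper}
\begin{aligned}
h(P)-\beta k(P)&\le s(x_0)-\beta x_0+\int_0^{x_0}D_-(s')\,dx+\int_{x_0}^{\bar x}D_+(s')\,dx\\
&\le s(0)+\int_0^{\bar x}L_\beta(s')\,dx .
\end{aligned}
\end{equation}

For the lower bound, cut $[0,\bar x]$ into $n$ cells of length $\delta$, and let $b_1\ge\dots\ge b_n$ be the mean slopes of $s$ on them. Because the slopes are ordered,
\begin{equation}\label{cells}
s\Big(\delta\sum_l\xi_l\Big)\ge s(0)+\delta\sum_lb_l\xi_l
\qquad\text{for all }\xi\in\{0,1\}^n .
\end{equation}
Put $\xi^0_l=0$ if $L_\beta(b_l)=D_+(b_l)$, and $\xi^0_l=1$ otherwise. Let $F_+$ be the set of cells with $\xi^0_l=0$ and $D_+(b_l)>0$, and $F_-$ the set with $\xi^0_l=1$ and $D_-(b_l)>0$. For $l\in F_\pm$, choose $t_l$ attaining the supremum $D_\pm(b_l)$ within $\eta$ and with a positive value. Consider the profile with points
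\begin{equation}
\Big(\delta\sum_l\xi_l,\ \ \delta\sum_{l\in F_+\cup F_-}t_l\,|\xi_l-\xi_l^0|\Big),
\end{equation}
where $\xi$ agrees with $\xi^0$ outside $F_+\cup F_-$, and $\xi^0$ is marked. After inserting Eq.~(\ref{cells}), every maximum and minimum in Eq.~(\ref{hk}) separates over the cells. With $y_0=s(0)+\delta\sum_lb_l\xi^0_l$, we get $h_1\ge y_0$ and
\begin{equation}
\begin{aligned}
h_q&\ge y_0\pm\delta\sum_{l\in F_\pm}[b_l-\kappa_qt_l]_+&&\text{for }\pm(1-q)>0,\\
k_\gamma&=x_0\pm\delta\sum_{l\in F_\pm}[1-t_l/|\gamma|]_+&&\text{for }\pm\gamma>0 .
\end{aligned}
\end{equation}
It follows that $h-\beta k\ge s(0)+\delta\sum_lL_\beta(b_l)-\eta\bar x$. As $n\to\infty$, the cell averages of $s'$ converge to $s'$ in $L^1$. Since $L_\beta$ is Lipschitz and $\eta$ is arbitrary, this matches Eq.~(\ref{upper}).

It remains to treat $\sigma_N$. Let $f(u)=\sup\{h(P):k(P)<u\}$, which is finite and nondecreasing for $u>0$. Given two profiles, form all combinations of a point of the first and a point of the second with weights $\theta$ and $1-\theta$, and mark the combination of the marked points. In Eq.~(\ref{hk}), $k$ then combines linearly, and $h$ combines at least linearly because $s$ is concave. So $f$ is concave and has a supporting line at $u$, of some slope $\beta\ge0$. For any $P$ and $\eta>0$,
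\[
h(P)\le f(k(P)+\eta)\le f(u)+\beta\,(k(P)+\eta-u).
\]
By Eq.~(\ref{red}), $\varphi(\beta)+\beta u\le f(u)$ for this $\beta$. On the other hand, $\liminf\sigma_N(u)\ge f(u)$ by Eq.~(\ref{real}), and $\sigma_N(u)\le\varphi_N(\beta')+\beta'u$ for every $\beta'\ge0$.

We have thus proved our main result. \textit{For every pair $(\nu,\mu)$, every system obeying Eq.~(\ref{hyp}), and all $\beta\ge0$ and $u>0$, the thermodynamic limits exist and equal}
\begin{equation}\label{main}
\varphi(\beta)=s(0)+\int_0^{\bar x}L_\beta\big(s'(x)\big)\,dx,\qquad
\sigma(u)=\min_{\beta\ge0}\,[\varphi(\beta)+\beta u].
\end{equation}
The whole effect of generalizing the entropy and the average is to replace the kernel $[b-\beta]_+$ of Eq.~(\ref{psi}) by $L_\beta(b)$. The formula also holds for density matrices, since dephasing in an energy eigenbasis preserves the law of the energy and does not decrease any $H_q$.

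\section{GEMP and Boltzmann-Gibbs thermodynamics}

Let $\Delta(b)=L_\beta(b)-[b-\beta]_+$, so that
\begin{equation}\label{diff}
\varphi(\beta)-\psi(\beta)=\int_0^{\bar x}\Delta(s'(x))\,dx .
\end{equation}
The function $\Delta$ is continuous and nonnegative. It is nondecreasing for $b\le\beta$ because $L_\beta$ is, and nonincreasing for $b\ge\beta$ because $L_\beta$ is $1$-Lipschitz. It therefore vanishes identically if and only if $L_\beta(\beta)=0$, that is,
\begin{equation}\label{adm}
A_+(\beta,t)\le\beta M_+(t)\quad\text{and}\quad
\beta M_-(t)\le A_-(\beta,t)\qquad\text{for all }t\ge0 .
\end{equation}
We call such a $\beta>0$ \textit{admissible}. For admissible $\beta$, every system has $\varphi(\beta)=\psi(\beta)$.

Now suppose that the system attains this temperature, in the sense that $s'(u)=\beta$ at some $u\in(0,\bar x)$. By concavity, $s'(x)\to\beta$ as $x\to u$. If $\beta$ is not admissible, the integrand in Eq.~(\ref{diff}) is positive near $u$, and so $\varphi(\beta)>\psi(\beta)$. Furthermore, $\varphi(\beta')+\beta'u\ge\psi(\beta')+\beta'u\ge s(u)$, with equality in the last step exactly for $\beta'=\beta$. By Eq.~(\ref{main}), $\sigma(u)=s(u)$ is thus equivalent to $\varphi(\beta)=\psi(\beta)$.

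Admissibility also gives an exact inequality for any finite spectrum and any $p$,
\begin{equation}\label{finite}
S_\nu(p)-\beta\langle\varepsilon\rangle_\mu\le\ln\sum_ie^{-\beta\varepsilon_i}.
\end{equation}
If all levels coincide this is trivial. Otherwise, shift the lowest level to zero and take $N$ copies in the state $p^{\otimes N}$. By additivity the left side is at most $\varphi_N(\beta)$, which tends to $\psi(\beta)$, the right side. Conversely, Eq.~(\ref{finite}) implies $\varphi(\beta)\le\psi(\beta)$.

In summary, \textit{if $s'(u)=\beta$, four statements are equivalent: $\beta$ is admissible, $\varphi(\beta)=\psi(\beta)$, $\sigma(u)=s(u)$, and Eq.~(\ref{finite}) holds for every finite system.} Agreement for one such system therefore forces agreement for all.

For $\nu=\delta_q$ and the exponent $\gamma=\beta(1-q)/q$, Eq.~(\ref{finite}) is Campbell's inequality \cite{Campbell}. The functions $M_\pm$ appear in \cite{MAS}, where they decide whether one average always exceeds another. These two results offer a second route to the sufficiency of Eq.~(\ref{adm}). They do not give the value of $\varphi$ when it fails.

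Since $A_\pm(\beta,t)/\beta$ is nondecreasing in $\beta$, the admissible values form an interval, possibly empty. For example, $\nu=\frac12(\delta_{1/2}+\delta_2)$ and $\mu=\frac12(\delta_2+\delta_{-1/2})$ give $1\le\beta\le2$. We also have $\sup_\beta A_+(\beta,t)/\beta=\nu([0,1))$, $\inf_tM_+(t)=\mu(\{\infty\})$, and $A_-(\beta,t)=0$ for $t\ge\beta$. Hence \textit{all temperatures are admissible if and only if}
\begin{equation}\label{all}
\mu([-\infty,0))=0\qquad\text{and}\qquad\nu([0,1))\le\mu(\{\infty\}).
\end{equation}

We now impose the GEMP condition (\ref{gemp}). The quantities compared in Eq.~(\ref{adm}) become
\begin{equation}
\frac{A_\pm(\beta,t)}{\beta}=\int\Big[1-\frac{qt}{\beta|1-q|}\Big]_+d\nu,\qquad
M_\pm(t)=\int\Big[1-\frac{t}{\beta_0|1-q|}\Big]_+d\nu,
\end{equation}
both integrals being over $\pm(1-q)>0$. Let $q_-$ and $q_+$ be the smallest and largest points in the support of $\nu$.

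The first inequality in Eq.~(\ref{adm}) is void unless $q_-<1$. In that case it holds between the integrands if $\beta\le\beta_0q_-$. Conversely, $M_+$ vanishes at $t=\beta_0(1-q_-)$, and $A_+$ vanishes there only if $\beta\le\beta_0q_-$.

The second inequality is void unless $q_+>1$. In that case it holds between the integrands if $\beta\ge\beta_0q_+$. Conversely, $A_-$ vanishes at $t=\beta(1-1/q_+)$, and $M_-$ vanishes there only if $q_+$ is finite and $\beta\ge\beta_0q_+$.

Consequently, \textit{GEMP reproduces BG thermodynamics at $\beta$ if and only if}
\begin{equation}\label{between}
\min\{1,\beta/\beta_0\}\le q\le\max\{1,\beta/\beta_0\}
\qquad\text{for all }q\in\operatorname{supp}\nu .
\end{equation}
An entropy containing orders on both sides of $1$ fails at every temperature. Under GEMP, the BG entropy is the only additive entropy that succeeds at all temperatures, or even at two values of $\beta$ on opposite sides of $\beta_0$.

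\section{GEMP and R\'enyi entropy}

Let $\nu=\delta_q$ with $0<q<\infty$ and $q\ne1$, let $\mu=\delta_\gamma$ with $\gamma=(1-q)\beta_0$, and put $\beta_c=q\beta_0=\kappa_q|\gamma|$. In this section we assume in addition that $s'$ is continuous and decreases strictly from $\infty$ to $0$ on $(0,\bar x)$, as it does for independent copies. Let $x_\beta$ solve $s'(x_\beta)=\beta$, and define
\begin{equation}
u_1=x_{\beta_c},\qquad u_2=\frac{\psi(\beta_c)-\psi(\beta_0)}{\gamma}.
\end{equation}
Since $\psi'(\beta)=-x_\beta$ and $\gamma=\beta_0-\beta_c$, the number $u_2$ is the mean of $x_\beta$ between $\beta_c$ and $\beta_0$. Thus $u_2<u_1$ for $q<1$, and $u_2>u_1$ for $q>1$.

For $q<1$, the function $A_+-\beta M_+$ is convex in $t$ on $[0,\gamma]$ and nonincreasing afterwards. Comparing $t=0$ with $t=\gamma$ gives $L_\beta(b)=[b-\min\{\beta,\beta_c\}]_+$. Hence $\varphi(\beta)=\psi(\min\{\beta,\beta_c\})$, and
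\begin{equation}\label{s1}
\sigma(u)=\begin{cases}\psi(\beta_c)+\beta_cu,&u\le u_1,\\ s(u),&u\ge u_1,\end{cases}\qquad(q<1).
\end{equation}
For $q>1$, the function $\beta M_--A_-$ is convex on $[0,b/\kappa_q]$ and nonincreasing afterwards. This gives $L_\beta(b)=\max\{0,\,b-\beta,\,b(1-\beta/\beta_c)\}$. Hence $\varphi=\psi$ for $\beta\ge\beta_c$, while on $[0,\beta_c]$ the function $\varphi$ interpolates linearly between $\psi(0)$ and $\psi(\beta_c)$. Therefore
\begin{equation}\label{s2}
\sigma(u)=\begin{cases}s(u),&u\le u_1,\\ \min\{\psi(\beta_c)+\beta_cu,\ s(\bar x)\},&u\ge u_1,\end{cases}\qquad(q>1).
\end{equation}
The special temperature $1/(q\beta_0)$ of \cite{NC} is thus a phase transition point.

We turn to the distribution itself. Let $u_{\max}=\bar x$ for $q<1$, and $u_{\max}=[\psi(0)-\psi(|\gamma|)]/|\gamma|$ for $q>1$. In both cases $u_2<u_{\max}$. Fix $0<u<u_{\max}$. The uniform distribution then violates the constraint for large $N$. For $q>1$ this follows from Eq.~(\ref{psi}), and for $q<1$ from the fact that only a vanishing fraction of the states has $\varepsilon_i\le Nx$ when $x<\bar x$.

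We are maximizing the strictly concave function $\sum_ip_i^q/(1-q)$ under a linear inequality on $\sum_ip_ie^{\gamma\varepsilon_i}$, which a ground state satisfies strictly. The maximizer is therefore unique, and the Kuhn-Tucker conditions hold with a positive multiplier. They give
\begin{equation}\label{stat}
p_i\propto f_i=\big[e^{\gamma\varepsilon_i}+c\big]_+^{1/(q-1)},\qquad
\sum_ip_ie^{\gamma\varepsilon_i}=e^{\gamma Nu},
\end{equation}
for some $c=c_N>-1$. This is the stationary distribution of \cite{BT,NC}. Every subsequence has a further subsequence of one of the following three types.

\textit{First type.} Here $|c|=e^{\gamma Nm_N}$ with $m_N\to m\in(0,\infty]$, and $c>0$ if $q<1$, while $c\le0$ if $q>1$. In the latter case $m\ge u$ automatically, because $p$ is supported on $\varepsilon_i<Nm_N$.

For $q<1$, $f_i$ is within constant factors of $\exp(-\beta_0\max\{\varepsilon_i,Nm_N\})$. We must have $m<\bar x$. Otherwise $f_i$ would be constant, up to bounded factors, below every energy $Nx'$ with $x'<\bar x$. The probability of $\varepsilon\le Nx$ would then tend to zero for all $x<\bar x$, contradicting $u<\bar x$. We set $y=\max\{m,x_{\beta_0}\}$ and $z=\max\{m,x_{\beta_c}\}$.

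For $q>1$, $f_i\le e^{-\beta_0\varepsilon_i}$, and the reverse inequality holds up to a constant for $\varepsilon_i\le Nm_N-1$. We set $y=\min\{m,x_{\beta_0}\}$ and $z=\min\{m,x_{\beta_c}\}$.

In both cases Eq.~(\ref{laplace}) shows that $\sum_if_i$ is dominated by the energy density $y$, and $\sum_if_ie^{\gamma\varepsilon_i}$ by $z$. Hence $\varepsilon/N\to y$ in probability, and the constraint becomes
\begin{equation}
\gamma u=[s(z)-\beta_cz]-[s(y)-\beta_0y].
\end{equation}
There are three possibilities. If $y=z=m$, then $u=y$, and $u\ge u_1$ for $q<1$, while $u\le u_1$ for $q>1$. If $y=x_{\beta_0}$, then $z=x_{\beta_c}$ and $u=u_2$. Otherwise $y=m$ lies strictly between $x_{\beta_0}$ and $x_{\beta_c}$, we have $z=x_{\beta_c}$, and
\begin{equation}\label{mid}
u=\frac{\psi(\beta_c)-s(y)+\beta_0y}{\gamma}.
\end{equation}
On this interval the right side has derivative $(\beta_0-s'(y))/\gamma>0$ and end values $u_2$ and $u_1$. So $u$ lies strictly between $u_1$ and $u_2$, and it determines $y$.

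\textit{Second type.} Here $q<1$ and $\ln\max\{1,c\}=o(N)$. Fix $\eta>0$. Uniformly for $\varepsilon_i>\eta$, we have $f_i=e^{-\beta_0\varepsilon_i+o(N)}$. The states with $\varepsilon_i\le\eta$ are negligible in Eq.~(\ref{psi}), since $\psi(\beta)>s(0)$. The mean of $e^{\gamma\varepsilon}$ conditional on $\varepsilon>\eta$ is thus $e^{\gamma Nu_2+o(N)}$, while the states with $\varepsilon_i\le\eta$ contribute at most $e^{\gamma\eta}$ to the constraint. It follows that
\begin{equation}\label{cond}
\mathrm{Prob}(\varepsilon>\eta)=e^{-\gamma N(u_2-u)+o(N)},
\end{equation}
which forces $u\le u_2$.

\textit{Third type.} Here $q>1$ and $c>0$. Now $f_i$ is within constant factors of $e^{-\beta_0\varepsilon_i}+c^{1/(q-1)}$. So $p$ is within constant factors of a mixture of the Boltzmann distribution at $\beta_0$, with some weight $\theta$, and the uniform distribution. The constraint reads
\[
e^{\gamma Nu}=\theta\,e^{\gamma Nu_2+o(N)}+(1-\theta)\,e^{\gamma Nu_{\max}+o(N)} .
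\]
The last term is negligible, because $\gamma<0$ and $u<u_{\max}$. Hence $\theta=e^{-|\gamma|N(u-u_2)+o(N)}$, which forces $u\ge u_2$. If $u>u_2$, then $\theta\to0$, so $\mathrm{Prob}(\varepsilon\le Nx)\to0$ for all $x<\bar x$.

Apart from the point $u_2$, these alternatives occupy disjoint ranges of $u$. All subsequences therefore behave alike, and \textit{for $0<u<u_{\max}$ with $u\ne u_2$ the maximizer is in one of three regimes:}
\begin{enumerate}
\item \textit{If $q<1$ and $u\ge u_1$, or $q>1$ and $u\le u_1$, then $\varepsilon/N\to u$ in probability.}
\item \textit{If $u$ is strictly between $u_1$ and $u_2$, then $\varepsilon/N$ tends in probability to the root $y$ of Eq.~(\ref{mid}) between $x_{\beta_0}$ and $x_{\beta_c}$.}
\item \textit{If $q<1$ and $u<u_2$, the total excitation energy tends to zero in probability, at the rate (\ref{cond}). If $q>1$ and $u>u_2$, the probability of an energy density below any $x<\bar x$ tends to zero.}
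\end{enumerate}

The typical energy density thus jumps at $u_2$, from $x_{\beta_0}$ to zero temperature when $q<1$, and to infinite temperature when $q>1$. The Boltzmann distribution of \cite{MKR} is the case $c=0$, for which $K_\gamma/N\to u_2$, so it sits exactly at the jump. For $q<1$ the factor $e^{-\beta_0\varepsilon_i}$ found in \cite{BT} describes the tail in all three regimes, but in none of them is $1/\beta_0$ the temperature of the typical states.

The rejection of $q>1$ in \cite{BT} rested on the fact that $p_i$ tends to a constant at high energy. That constant is zero when $c\le0$. Eq.~(\ref{s2}) and regime (1) show that for $u\le u_1$ this range of $q$ gives both the correct entropy and the correct typical energy.

\section{GEMP and Tsallis entropy}

The Tsallis entropy equals $(e^{(1-q)H_q}-1)/(1-q)$, an increasing function of $H_q$. We may therefore describe its maximum by the maximum of $H_q/N$ under the same constraint. The three usual choices of constraints \cite{TMP}, all of which were obtained within GEMP in \cite{BT}, can now be compared for any system obeying Eq.~(\ref{hyp}). We take $0<q<\infty$ and $q\neq1$.

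The first choice, $\sum_ip_i\varepsilon_i\le Nu$, is the pair $\nu=\delta_q$, $\mu=\delta_0$. For $q>1$, Eq.~(\ref{all}) gives $\sigma(u)=s(u)$. For $q<1$ we have $L_\beta(b)=b$, so that $\sigma(u)=s(\bar x)$ for every $u>0$. For single-site energies, this is the dichotomy of \cite{BL}.

The third choice constrains the linear average under the escort distribution $\pi_i=p_i^q/\sum_jp_j^q$. The map $p\mapsto\pi$ is a bijection, and direct substitution gives the familiar identity $H_q(p)=H_{1/q}(\pi)$. The two cases are therefore exchanged: $\sigma(u)=s(u)$ for $q<1$, and $\sigma(u)=s(\bar x)$ for $q>1$.

The second choice is $\sum_ip_i^q\varepsilon_i\le Nu$. For $q>1$, the uniform distribution on all $W$ states satisfies it for large $N$, since $W^{1-q}CN\to0$. Again $\sigma(u)=s(\bar x)$. For $q<1$, splitting the states at the energy $N\delta$ gives $\sum_ip_i^q\le\Omega_N(\delta)^{1-q}+u/\delta$ for every $\delta>0$. Hence $\limsup H_q/N\le s(0)<s(u)$.

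The stationary distributions have inverse power law tails for $q<1$ with the first choice, and for $q>1$ with the other two. In all these cases the limiting entropy per particle is that of the uniform distribution, whatever the prescribed energy.

\section{Conclusions}

We have shown that generalized entropy maximization has a thermodynamic limit for every additive entropy and every monotone additive average, and we have computed it in Eq.~(\ref{main}). The R\'enyi case answers the question left open in \cite{NC} for the systems considered here.

Whether the limit agrees with BG thermodynamics is decided by Eq.~(\ref{adm}), which does not involve the Hamiltonian. Using one average throughout does not by itself secure agreement. It does so precisely when all orders lie between $1$ and $\beta/\beta_0$, and this singles out the BG entropy if all temperatures are required. The R\'enyi entropy is exact above the temperature $1/(q\beta_0)$ for $q<1$, and below it for $q>1$. Outside these ranges its stationary distribution passes through an intermediate regime and then jumps to zero or infinite temperature.

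Our derivations assume finitely many states, bounded energy per particle, a concave microcanonical entropy, and parameters that stay fixed as $N$ grows. Scalings in which $q-1$ vanishes with $N$ are not covered, and neither is the behavior of the maximizer at the single point $u=u_2$.

\begin{thebibliography}{99}
\bibitem{Renyi} A. R\'enyi, in: Proc. Fourth Berkeley Symp. Math. Statist. Probab., Vol. 1, 1961, p. 547.
\bibitem{Campbell} L.L. Campbell, Inform. Control 8 (1965) 423.
\bibitem{Jarzynski} C. Jarzynski, Phys. Rev. Lett. 78 (1997) 2690.
\bibitem{MAS} X. Mu, L. Pomatto, P. Strack, O. Tamuz, Monotone additive statistics, arXiv:2102.00618.
\bibitem{Tsallis} C. Tsallis, J. Stat. Phys. 52 (1988) 479.
\bibitem{BT} G.B. Ba\u{g}c\i, U. Tirnakli, On the way towards a generalized entropy maximization procedure, arXiv:0811.4564.
\bibitem{NC} J. Naudts, M. Czachor, Generalized thermostatistics and Kolmogorov-Nagumo averages, arXiv:cond-mat/0110077. See also M. Czachor, J. Naudts, Phys. Lett. A 298 (2002) 369.
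\bibitem{MKR} P.A. Morales, J. Korbel, F.E. Rosas, Thermodynamics of exponential Kolmogorov-Nagumo averages, arXiv:2302.06959.
\bibitem{Korbel} J. Korbel, Foundations of entropy in complex systems, arXiv:2606.16312.
\bibitem{PB} A.S. Parvan, T.S. Bir\'o, R\'enyi statistics in equilibrium statistical mechanics, arXiv:0910.3062.
\bibitem{Giudice} G. Giudice, A. \c{C}akan, J.I. Cirac, M.C. Ba\~nuls, Phys. Rev. B 103 (2021) 205128.
\bibitem{BL} C. Bunte, A. Lapidoth, Maximum R\'enyi entropy rate, arXiv:1501.00539.
\bibitem{OB} T. Oikonomou, G.B. Bagci, Entropy maximization with linear constraints: the uniqueness of the Shannon entropy, arXiv:1803.02556.
\bibitem{Blackwell} X. Mu, L. Pomatto, P. Strack, O. Tamuz, Econometrica 89 (2021) 475; G. Gour, M. Tomamichel, arXiv:2006.11164.
\bibitem{RHT} R. Rubboli, E. Haapasalo, M. Tomamichel, A complete characterisation of conditional entropies, arXiv:2601.23213.
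\bibitem{Ruelle} D. Ruelle, Statistical Mechanics: Rigorous Results, Benjamin, New York, 1969.
\bibitem{TMP} C. Tsallis, R.S. Mendes, A.R. Plastino, Physica A 261 (1998) 534.
\end{thebibliography}

\end{document}
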